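\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{Low degree projections of $K3$ surfaces via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

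\begin{document}

\keywords{Degree of irrationality, $K3$ surfaces, gonality, linear projections}
\subjclass[2020]{14E05, 14J28}

\begin{abstract}
Given a polarized surface $(S,L)$ and a pencil on a smooth curve in $|L|$, we write down rational maps $S\dashrightarrow\PP^2$ using the minors of a $2\times3$ matrix of sections of $L$, and we bound their degree by intersecting two curves. As an application, we give a short proof, without vector bundles, of Moretti's upper bound for the polarized degree of irrationality of $K3$ surfaces of any genus. We also recover the exact values in genus $3,4,5,6$. The lower bound in genus $5$ comes down to the fact that two conics meet in four points.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{degree of irrationality} $\irr(S)$ of a complex projective surface $S$ is the least degree of a dominant rational map $S\dashrightarrow\PP^2$. For the very general $K3$ surface of genus $g$ it is conjectured to be unbounded in $g$ \cite{BDELU}, and Stapleton proved that it grows at most like $\sqrt g$ \cite{St}. We refer to \cite{CM} for a survey.

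In \cite{Mor}, Moretti considered the maps defined by one ample line bundle $L$. A \emph{net} is a $3$-dimensional subspace $V\subset H^0(L)$; it defines a rational map $\varphi_V:S\dashrightarrow\PP^2$. The \emph{polarized degree of irrationality} is
\[
\irr_L(S)=\inf\bigl\{\deg(\varphi_V)\ \big|\ V\subset H^0(L)\text{ is a net with finite base locus and $\varphi_V$ is dominant}\bigr\}.
\]
Clearly $\irr(S)\le\irr_L(S)$. By a $K3$ surface of genus $g$ we mean a pair $(S,L)$ with $L$ ample, primitive and $L^2=2g-2$. The purpose of this paper is to give an elementary proof of the following result, \cite[Theorem~A]{Mor}.

\begin{thmIntr}[Moretti]\label{main}
Let $(S,L)$ be a $K3$ surface of genus $g=2+2n(n+1)+k$, where $n,k\ge0$ are integers.
\begin{enumerate}
\item If every member of $|L|$ is integral, for instance if $\Pic(S)=\ZZ\cdot L$, then
\[
\irr_L(S)\le 2+n+\ceil*{\frac k2}-\floor*{\frac k4}.
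\]
The same bound holds for $\irr(S)$ with no assumption on $|L|$.
\item If $\Pic(S)=\ZZ\cdot L$, in particular if $(S,L)$ is very general, then $\irr_L(S)=3$ for $g=3,4,6$ and $\irr_L(S)=4$ for $g=5$.
\end{enumerate}
\end{thmIntr}

In \cite{Mor} the bound is proved in Picard rank one and then extended by specialization. We have made explicit that the extension concerns $\irr(S)$, because $\irr_L(S)$ can be infinite on a special $K3$ surface; see Remark~\ref{unigonal}.

\textbf{Earlier work.} The proof in \cite{Mor} rests on a correspondence between nets and their kernel sheaves, which are shown to be stable. The maps are obtained from a stable rank $2$ bundle of minimal second Chern class, by requiring three of its sections to vanish to prescribed orders at some points. This uses the theory of Mukai \cite{Muk} and Lazarsfeld \cite{Laz}; the account of genus $6$ in \cite[Example~4.4]{CM} starts from the same bundle. The lower bound in genus $5$ uses Mukai's non-existence theorem for stable bundles, in ranks $2$ and $3$, together with an inequality between multiplicity and colength for ideals with three generators; see \cite[Lemma~2.2 and Corollary~2.3]{MR}. Moretti and Rojas \cite{MR} went further in genus at most $14$ using derived categories, and the introduction of \cite{Mor} reports an asymptotic improvement due to Oyanedel. We claim no new bound here.

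\textbf{The method.} Take a smooth curve $C=\{h=0\}\in|L|$ and a map $(a:b):C\to\PP^1$ of degree $c$. Consider the pairs $(u,v)$ of sections of $L$ that satisfy the linear condition $bu=av$ along $C$. Of the $L^2$ common zeros of $u$ and $v$, at least $L^2-c$ lie on $C$, so at most $c$ lie elsewhere. Three such pairs form a $2\times3$ matrix. Its minors, divided by $h$, define a map to $\PP^2$ whose fibers consist of these remaining zeros. In genus $6$, for example, one has $c\le4$, and the pairs form a space of dimension at least $5$. Hence three independent pairs vanish at a given point outside $C$, and they give a map of degree at most $4-1=3$.

The idea of lowering the degree by imposing multiple points, and the choice of multiplicities, are Moretti's. In fact our maps are his, written in coordinates; see Remark~\ref{LM}. What we add is that in this form their existence and their degree can be checked directly, with no kernel sheaves, stability or Chern classes. The only input from Brill--Noether theory is the classical bound on the gonality of a curve. Our lower bound in genus $5$ is by a different argument, which moves the computation of the degree from $S$ to the plane from which one projects.

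\textbf{Structure of the paper.} Section~\ref{s1} contains the construction. In Section~\ref{s2} we prove part (2) of Theorem~\ref{main}, and in Section~\ref{s3} we prove part (1). No result of \cite{Mor} or \cite{MR} is used. We work over $\mathbb C$.

\section{Constructing rational maps via a pencil on a curve}\label{s1}

\begin{setup}\label{setup}
We fix
\begin{itemize}
\item a smooth projective surface $S$ and an ample line bundle $L$ such that every member of $|L|$ is integral;
\item a smooth curve $C\in|L|$, with equation $h\in H^0(L)$;
\item a line bundle $A$ of degree $c>0$ on $C$, and sections $a,b\in H^0(A)$ with no common zero;
\item distinct points $P_1,\dots,P_r\in S\setminus C$ and integers $m_1,\dots,m_r\ge0$, where $r\ge0$.
\end{itemize}
We put $S^\circ=S\setminus(C\cup\{P_1,\dots,P_r\})$ and
\[
W=\ker\Bigl(H^0(L)^{\oplus2}\longrightarrow H^0(L|_C\otimes A),\quad (u,v)\longmapsto b\,u|_C-a\,v|_C\Bigr).
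\]
Let $U\subset W$ be the subspace of pairs $(u,v)$ such that both $u$ and $v$ vanish to order at least $m_i$ at $P_i$, for every $i$. We call a pair \emph{trivial} if both entries are scalar multiples of $h$.
\end{setup}

Since $a$ and $b$ have no common zero, every $(u,v)\in W$ satisfies
\begin{equation}\label{sigma}
(u,v)|_C=(a\sigma,b\sigma)\qquad\text{for some }\sigma\in H^0(L|_C\otimes A^{-1}),
\end{equation}
and $\sigma=0$ exactly when the pair is trivial.

\begin{lem}\label{count}
If $(u,v)\in U$ is not trivial, then $u$ and $v$ have finitely many common zeros, and at most $c-\sum m_i^2$ of them lie in $S^\circ$.
\end{lem}

\begin{proof}
The sections $a,b$ are linearly independent because $c>0$. By \eqref{sigma} so are $u,v$. They therefore define distinct integral curves, whose intersection is a finite scheme of length $L^2$. This scheme contains the divisor of $\sigma$ on $C$, which has degree $L^2-c$, and it has length at least $m_i^2$ at $P_i$. What is left has length at most $c-\sum m_i^2$.
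\end{proof}

\begin{prop}\label{key}
If $\dim U\ge3$, then $\irr_L(S)\le c-\sum m_i^2$.
\end{prop}

\begin{proof}
The trivial pairs form a space of dimension $2$. So we can choose linearly independent pairs $(u_j,v_j)\in U$, $j=1,2,3$, the first of which is not trivial. By \eqref{sigma} the minors $u_iv_j-u_jv_i$ vanish on $C$. Hence
\[
f_1=\frac{u_2v_3-u_3v_2}{h},\qquad f_2=\frac{u_3v_1-u_1v_3}{h},\qquad f_3=\frac{u_1v_2-u_2v_1}{h}
\]
are sections of $L$, and they satisfy the identities
\begin{equation}\label{syz}
f_1u_1+f_2u_2+f_3u_3=0,\qquad f_1v_1+f_2v_2+f_3v_3=0.
\end{equation}
We have $f_3\neq0$. Otherwise the rational function $u_2/u_1=v_2/v_1$ would be regular outside the finite set $\{u_1=v_1=0\}$, hence constant, and the first two pairs would be proportional.

Thus $\varphi=(f_1:f_2:f_3)$ is a morphism on the dense open set $\Omega=S^\circ\setminus\{f_3=0\}$. By \eqref{syz}, every point of $\Omega$ over $(\lambda_1:\lambda_2:\lambda_3)$ is a common zero of the entries of the non-zero pair
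\[
\lambda_1(u_1,v_1)+\lambda_2(u_2,v_2)+\lambda_3(u_3,v_3)\in U.
\]
If there is such a point, this pair is not trivial, since $h$ has no zero on $\Omega$. By Lemma~\ref{count}, every non-empty fiber of $\varphi:\Omega\to\PP^2$ has at most $c-\sum m_i^2$ points. So $\varphi$ is dominant, of degree at most $c-\sum m_i^2$. In particular $f_1,f_2,f_3$ span a net, and its base locus is finite because its members are integral.
\end{proof}

On a $K3$ surface it remains to count dimensions. We use two classical facts: a complete linear system on a $K3$ surface has no base points outside its fixed components \cite[Corollary~3.2]{SD}, and a smooth curve of genus $g$ has a non-constant map to $\PP^1$ of degree at most $\floor{(g+3)/2}$ \cite{KL}.

\begin{cor}\label{K3}
Let $(S,L)$ be a $K3$ surface of genus $g$ such that every member of $|L|$ is integral. If $m_1,\dots,m_r\ge0$ are integers with $\sum m_i(m_i+1)\le\floor{g/2}-1$, then
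\[
\irr_L(S)\le\floor*{\frac{g+3}2}-\sum m_i^2.
\]
\end{cor}

\begin{proof}
We have $h^0(L)=g+1$, and $|L|$ has no fixed component. So $|L|$ is base point free and contains a smooth curve $C$, which has genus $g$ and $L|_C=\omega_C$. Choose $A,a,b$ with $c\le\floor{(g+3)/2}$, and any distinct points $P_i\notin C$. By Riemann--Roch $h^0(\omega_C\otimes A)=g-1+c$, hence
\[
\dim W\ge 2(g+1)-(g-1+c)=g+3-c\ge\floor*{\frac g2}+2.
\]
The point $P_i$ imposes at most $m_i(m_i+1)/2$ linear conditions on each of $u$ and $v$. Therefore $\dim U\ge3$, and Proposition~\ref{key} applies.
\end{proof}

\begin{rem}\label{LM}
The kernel of $L^{\oplus2}\to L|_C\otimes A$ is the Lazarsfeld--Mukai bundle of the pencil \cite{Laz}, and $W$ is its space of sections. This identifies our maps with those of \cite[Section~4]{Mor}, and \eqref{syz} takes the place of the description of the fibers in \cite[Proposition~1.5]{Mor}. The proofs do not use this remark.
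\end{rem}

\section{The very general $K3$ surface of genus $3,4,5,6$}\label{s2}

In this section $(S,L)$ is a $K3$ surface of genus $g$ with $\Pic(S)=\ZZ\cdot L$. The following lemma is well known (compare \cite[Chapter~15, Corollary~2.12]{Huy}); we include the argument.

\begin{lem}\label{three}
If $g\ge3$, then $\irr(S)\ge3$.
\end{lem}

\begin{proof}
The surface $S$ carries a non-zero holomorphic $2$-form $\omega$, so it is not rational. Suppose it has a rational map of degree $2$ to $\PP^2$. The covering involution $\iota$ is an automorphism, since $S$ is minimal and not ruled. It fixes the ample generator $L$, and $\iota^*\omega=-\omega$ because $\omega$ cannot descend to a rational surface. As $L$ is primitive in the unimodular lattice $H^2(S,\ZZ)$, there is an integral class $\gamma$ with $\gamma\cdot L=1$. The class $\gamma+\iota^*\gamma$ is orthogonal to $\omega$, so by the Lefschetz $(1,1)$-theorem it equals $tL$ for some $t\in\ZZ$. Intersecting with $L$ gives $2=t(2g-2)$, which forces $g=2$.
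\end{proof}

\begin{thm}\label{346}
If $g=3,4$ or $6$, then $\irr(S)=\irr_L(S)=3$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{K3} with $r=0$ if $g=3,4$, and with $r=m_1=1$ if $g=6$. It gives $\irr_L(S)\le3$, and we conclude by Lemma~\ref{three}.
\end{proof}

For genus $5$ we need two more standard facts. First, if $g\ge5$ and $\Pic(S)=\ZZ\cdot L$, then $|L|$ embeds $S$ in $\PP^g$ as an intersection of quadrics. This is \cite[Theorems~5.2, 6.1 and~7.2]{SD}; the exceptions listed there require a curve of arithmetic genus at most $2$, and $S$ has none. Second, if a net $V\subset H^0(L)$ has finite base locus and $\varphi_V$ is dominant, then
\begin{equation}\label{degree}
\deg(\varphi_V)=L^2-\sum_p e(I_p);
\end{equation}
see \cite[Proposition~4.4 and Example~4.3.4]{Ful}. Here $p$ runs over the base points, $I_p$ is the ideal generated by $V$ in the ring $\mathcal O$ of germs of holomorphic functions at $p$, and
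\[
e(I)=\lim_{t\to\infty}\frac{2\length(\mathcal O/I^t)}{t^2}
\]
is the Hilbert--Samuel multiplicity. From the definition, $J\subset I$ implies $e(I)\le e(J)$. If $J=(q,q')$ has finite colength, then $e(J)$ is the local intersection number of the curves $q=0$ and $q'=0$.

\begin{thm}\label{five}
If $g=5$, then $\irr_L(S)=4$.
\end{thm}

\begin{proof}
Corollary~\ref{K3} with $r=0$ gives $\irr_L(S)\le4$. Conversely, let $V$ be a net with finite base locus and $\varphi_V$ dominant. Then $\varphi_V$ is the projection of $S\subset\PP^5$ from a plane $\Pi$ with $S\cap\Pi$ finite. Since $S$ is an intersection of quadrics, two general quadrics $Q,Q'$ containing $S$ cut on $\Pi$ two conics $q,q'$ with no common component.

Let $p\in S\cap\Pi$. Choose affine coordinates $x,y,z_1,z_2,z_3$ centered at $p$, with $\Pi=\{z_1=z_2=z_3=0\}$ and $x,y$ general. Then $x,y$ are local coordinates both on $\Pi$ and on $S$. Near $p$ the surface $S$ is a graph $z_j=\zeta_j(x,y)$, and
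\[
I_p=(\zeta_1,\zeta_2,\zeta_3)\subset\mathbb C\{x,y\}.
\]
Reducing the identity $Q(x,y,\zeta_1,\zeta_2,\zeta_3)=0$ modulo $I_p$, we find that $q=Q(x,y,0,0,0)$ belongs to $I_p$. Likewise $q'\in I_p$. Hence $e(I_p)$ is at most the intersection number of the two conics at $p$. By B\'ezout's theorem in $\Pi$ we get $\sum_pe(I_p)\le4$, and \eqref{degree} gives $\deg(\varphi_V)\ge8-4=4$.
\end{proof}

Theorems~\ref{346} and~\ref{five} prove part (2) of Theorem~\ref{main}.

\section{The upper bound}\label{s3}

To reach arbitrary $K3$ surfaces we use, as in \cite{Mor}, a theorem of Chen and Stapleton \cite[Proposition~C]{CS}: in a smooth projective family of complex surfaces with $h^{1,0}=0$ over a smooth irreducible curve, if the very general fiber has degree of irrationality at most $d$, then so does every fiber.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For $g=2+2n(n+1)+k$ we have
\[
\floor*{\frac g2}-1=n(n+1)+\floor*{\frac k2},\qquad
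\floor*{\frac{g+3}2}=2+n(n+1)+\ceil*{\frac k2}.
\]
Suppose that every member of $|L|$ is integral. Take one multiplicity equal to $n$, and $\floor{k/4}$ further multiplicities equal to $1$. Since $2\floor{k/4}\le\floor{k/2}$, Corollary~\ref{K3} applies and gives
\[
\irr_L(S)\le 2+n(n+1)+\ceil*{\frac k2}-n^2-\floor*{\frac k4}=2+n+\ceil*{\frac k2}-\floor*{\frac k4}.
\]

Now let $(S,L)$ be arbitrary. A finite cover of the moduli space of $K3$ surfaces of genus $g$ carries a universal family, and the surfaces of Picard rank at least $2$ form a countable union of divisors in it \cite[Chapters~6 and~17]{Huy}. Join a point representing $(S,L)$ to a point outside these divisors by an irreducible curve, and normalize the curve. The very general fiber over it has Picard rank one, so it satisfies the bound. By the theorem of Chen and Stapleton, so does $\irr(S)$.
\end{proof}

\begin{rem}\label{unigonal}
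In the last step $\irr(S)$ cannot be replaced by $\irr_L(S)$. Let $S$ be an elliptic $K3$ surface whose Picard group is generated by a fiber $F$ and a section $\Gamma$, and let $L=\mathcal O_S(gF+\Gamma)$ with $g\ge3$. Then $L^2=2g-2$, $L\cdot\Gamma=g-2$ and $L\cdot F=1$, so $L$ is ample and primitive. Since $h^0(L)=g+1=h^0(\mathcal O_S(gF))$, every section of $L$ vanishes on $\Gamma$. Hence no net has finite base locus, and $\irr_L(S)=\infty$.
\end{rem}

\end{document}
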